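\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\dual}[2]{{}_{V^*}\langle #1,#2\rangle_V}

\title{\bf A Short Proof of Ergodicity for Stochastic Evolution Equations with Weakly Dissipative Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Liu and T\"olle [Electron.\ Commun.\ Probab.\ 16 (2011), 447--457] on stochastic evolution equations with weakly dissipative drifts. The decay estimate and the uniqueness of invariant measures are obtained by differentiating one quantity, the distance between two solutions multiplied by a power of time. A geometric series then gives the existence of the invariant measure together with the rate of convergence. No ergodic theorem and no compactness is used. As a consequence, the results also apply to singular stochastic $p$-Laplace equations and stochastic fast diffusion equations at the critical Sobolev exponent.
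\end{abstract}

\section{Introduction}

The variational theory of Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR} provides solutions for a large class of stochastic partial differential equations with monotone drift; see \cite{PR} for an exposition. If the drift is strongly dissipative, two solutions driven by the same noise approach each other at a deterministic rate, and ergodicity follows (cf.\ \cite{DZ,L09,PR}). For fast diffusion and singular $p$-Laplace equations, the dissipativity becomes weak when the solutions are large. Liu and T\"olle \cite{LT} proved a decay estimate for such drifts and deduced that the invariant measure is unique, even for degenerate noise. This answered a question of Barbu and Da Prato \cite{BD}.

The proof in \cite{LT} builds on work of Es-Sarhir, von Renesse and Stannat \cite{ERS}. It bounds the distance between two solutions by the reciprocal of a time integral of reciprocal norms, and converts this bound by two applications of Jensen's inequality. Uniqueness is then obtained by reduction to ergodic measures and the ergodic theorem, and existence by the Krylov--Bogoliubov method. The rates follow, in two cases, by integration against the invariant measure. Later work sharpened the results for the $p$-Laplace equation by additional arguments. Seib, Stannat and T\"olle \cite{SST} obtain the decay rate $t^{-p/(2-p)}$ for more regular noise, using Gronwall's lemma, repeated applications of Jensen's inequality and second order estimates. Barrera and T\"olle \cite{BT} show that the invariant measure has moments of all orders and that convergence is faster than any power of $t$ if $p>\frac{2d}{d+2}$.

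The aim of this note is to prove the theorems of \cite{LT}, in their full generality, with less work. The decay estimate is reduced to the one-line inequality \eqref{key} below, which uses the product rule and the sign of a bracket. Uniqueness follows by dominated convergence. Existence and the rates are obtained in a single step, since the decay estimate shows that the laws of a solution form a Cauchy family.

As in \cite{ERS,LT}, we compare solutions driven by the same noise and use the energy inequality. The other devices are also known in other settings. Polynomial time weights are classical for parabolic smoothing estimates \cite{Br}, and time-dependent Lyapunov functions are used for subgeometric ergodicity \cite{DFG}. The dominated convergence argument appears, for instance, in \cite{L09}. Invariant measures are constructed as Cauchy limits in \cite{DZ,PR} for strongly dissipative equations, and in \cite{Bu} for Wasserstein distances. Our contribution is the use of \eqref{key} and the resulting organization of the proof.

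We work in the setting of \cite{LT}. Let $V\subseteq H\equiv H^*\subseteq V^*$ be a Gelfand triple, that is, $V$ is a reflexive Banach space embedded continuously and densely in a separable Hilbert space $H$. Consider the equation
\begin{equation}\label{SEE}
dX_t=A(X_t)\,dt+B\,dW_t,\qquad X_0=x\in H.
\end{equation}
Here $\{W_t\}$ is a cylindrical Wiener process on a separable Hilbert space $U$, defined on a complete filtered probability space, $B:U\to H$ is Hilbert--Schmidt, and $A:V\to V^*$ is measurable. We assume that there are constants $\alpha>1$, $\beta\in(0,\alpha]$, $\delta>0$ and $K$ with the following properties for all $u,v,w\in V$.
\begin{enumerate}
\item[$(A1)$] \emph{Hemicontinuity}: $\lambda\mapsto\dual{A(u+\lambda v)}{w}$ is continuous on $\mathbb{R}$.
\item[$(A2)$] \emph{Weak dissipativity} (with $0/0:=0$):
$$2\,\dual{A(u)-A(v)}{u-v}\le-\delta\,\frac{\|u-v\|_H^2}{\|u\|_V^\beta+\|v\|_V^\beta}.$$
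\item[$(A3)$] \emph{Coercivity}: $2\,\dual{A(v)}{v}\le K-\delta\|v\|_V^\alpha$.
\item[$(A4)$] \emph{Boundedness}: $\|A(v)\|_{V^*}\le K(1+\|v\|_V^{\alpha-1})$.
\end{enumerate}
Necessarily $K\ge0$. We put
$$q:=\frac{\alpha}{\beta}\ge1,\qquad \kappa:=K+\|B\|_{HS}^2.$$

We use the following standard facts (see \cite[Theorems 4.2.4, 4.2.5 and Section 4.3]{PR}). Equation \eqref{SEE} has a unique continuous adapted solution $X_t(x)$ in $H$ with
$$\E\Big[\sup_{t\le T}\|X_t(x)\|_H^2+\int_0^T\|X_t(x)\|_V^\alpha\,dt\Big]<\infty,\qquad T>0,$$
and the solutions form a time-homogeneous Markov process. By It\^o's formula for $\|\cdot\|_H^2$ and $(A3)$,
\begin{equation}\label{energy}
\|X_t(x)\|_H^2+\delta\int_0^t\|X_s(x)\|_V^\alpha\,ds\le\|x\|_H^2+\kappa t+M_t,
\end{equation}
where $M_t=2\int_0^t\langle X_s(x),B\,dW_s\rangle_H$ is a square integrable martingale. In the difference of two solutions the noise cancels. The same formula therefore shows that, almost surely, $\|X_s(x)-X_s(y)\|_H^2$ is locally absolutely continuous in $s$, and for a.e.\ $s$
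\begin{equation}\label{chain}
\frac{d}{ds}\|X_s(x)-X_s(y)\|_H^2=2\,\dual{A(X_s(x))-A(X_s(y))}{X_s(x)-X_s(y)}.
\end{equation}

Let $P_tF(x):=\E F(X_t(x))$ be the transition semigroup. For $F:H\to\mathbb{R}$ and $\gamma>0$ we write
$$|F|_\gamma:=\sup_{x\ne y}\frac{|F(x)-F(y)|}{\|x-y\|_H^\gamma},\qquad \Lip(F):=|F|_1.$$
The letter $C$ denotes constants which may change from line to line and do not depend on the starting points, the times or $F$.

\begin{thm}\label{T1}
Assume $(A1)$--$(A4)$.
\begin{enumerate}
\item[(i)] For all $x,y\in H$ and $t>0$,
\begin{equation}\label{decay}
\E\|X_t(x)-X_t(y)\|_H^{\frac{2\alpha}{\beta}}
\le C\left(\frac{\|x-y\|_H^2}{t}\right)^{\frac\alpha\beta}
\left(1+\frac{\|x\|_H^2+\|y\|_H^2}{t}\right).
\end{equation}
\item[(ii)] The semigroup $\{P_t\}$ is Feller, and for all Lipschitz $F$, $x,y\in H$ and $t>0$,
\begin{equation}\label{lip}
|P_tF(x)-P_tF(y)|\le\frac{C\Lip(F)\|x-y\|_H}{\sqrt t}
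\left(1+\frac{\|x\|_H+\|y\|_H}{\sqrt t}\right)^{\frac\beta\alpha}.
\end{equation}
\item[(iii)] There is at most one invariant probability measure for $\{P_t\}$.
\end{enumerate}
\end{thm}

\begin{rem}
This is the first main theorem of \cite{LT}, where (iii) is stated for $\beta<\alpha$. The proof gives slightly more: by \eqref{mean} below, the left-hand side of \eqref{lip} is $O(t^{-\alpha/\beta})$ as $t\to\infty$.
\end{rem}

\begin{thm}\label{T2}
Assume $(A1)$--$(A4)$. Then $\{P_t\}$ has exactly one invariant probability measure $\mu$, and $\int_H\|x\|_V^\alpha\,\mu(dx)\le\kappa/\delta$. Moreover, the following estimates hold for all $x\in H$ and $t>0$.
\begin{enumerate}
\item[(i)] If $F$ is Lipschitz, then
\begin{equation}\label{rate1}
|P_tF(x)-\mu(F)|\le\frac{C\Lip(F)(1+\|x\|_H)}{\sqrt t}
\left[1+\left(\frac{1+\|x\|_H}{\sqrt t}\right)^{\frac\beta\alpha}\right].
\end{equation}
\item[(ii)] If $\gamma>0$ and $|F|_\gamma<\infty$, then
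\begin{equation}\label{rate2}
|P_tF(x)-\mu(F)|\le\frac{C|F|_\gamma(1+\|x\|_H^\gamma)}{t^{\gamma/2}}
\left(1+\frac{1+\|x\|_H^{\beta\gamma/\alpha}}{t^{\beta\gamma/(2\alpha)}}\right).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
This contains the second main theorem of \cite{LT}. There it is assumed in addition that $\beta<\alpha$ and that $V\subseteq H$ is compact. Furthermore, (i) is stated for $\alpha\ge\sqrt2$, and (ii) for $\alpha\le\sqrt2$ and $\gamma\le\alpha^2/(\alpha+\beta)$. The restrictions on $\alpha$ and $\gamma$ come from integrating against $\mu$ with only a moment of order $\alpha$ available. For the $p$-Laplace equation they are removed in \cite{BT} by means of higher moments of $\mu$. The proof below avoids this integration.
\end{rem}

Both theorems are proved in Section 2. Section 3 treats the two examples of \cite{LT}, including their critical exponents.

\section{Proof of the main results}

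\subsection{Proof of Theorem \ref{T1}}

Fix $x,y\in H$ and $t>0$, and put
$$D_s:=\|X_s(x)-X_s(y)\|_H,\qquad N_s:=\|X_s(x)\|_V\vee\|X_s(y)\|_V.$$
By \eqref{chain} and $(A2)$, $D$ is non-increasing. Suppose that $D_t>0$. Then $D$ is bounded away from zero on $[0,t]$, so it is absolutely continuous there, and $D_s'\le-\delta D_s/(4N_s^\beta)$ for a.e.\ $s$. With $c:=4(q+1)/\delta$, the product rule gives
\begin{equation}\label{key}
\frac{d}{ds}\big(s^{q+1}D_s\big)
\le(q+1)\,s^qD_s\left(1-\frac{s}{cN_s^\beta}\right)
\le(q+1)\,c^qD_0\,N_s^\alpha.
\end{equation}
Indeed, the bracket is at most $1$, and it is positive only if $s<cN_s^\beta$, in which case $s^q<c^qN_s^\alpha$. Thus
$$t^{q+1}D_t\le CD_0\int_0^tN_s^\alpha\,ds,$$
and this holds trivially if $D_t=0$. By \eqref{energy}, the integral has expectation at most $(2\kappa t+\|x\|_H^2+\|y\|_H^2)/\delta$. Hence
\begin{equation}\label{mean}
\E D_t\le R\,\|x-y\|_H,\qquad\text{where}\quad
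R:=\frac{C}{t^{q}}\left(1+\frac{\|x\|_H^2+\|y\|_H^2}{t}\right).
\end{equation}
The three assertions follow from \eqref{mean} and $D_t\le D_0$.

\begin{enumerate}
\item[$(i)$] We have $\E D_t^{2q}\le D_0^{2q-1}\,\E D_t\le R\,D_0^{2q}$, which is \eqref{decay}.

\item[$(ii)$] The Feller property follows from $D_t\le D_0$ by dominated convergence. Moreover, $\E D_t\le(1\wedge R)D_0\le R^{1/(2q)}D_0$, and therefore
\begin{equation}\label{half}
\E D_t\le\frac{C\|x-y\|_H}{\sqrt t}\left(1+\frac{\|x\|_H+\|y\|_H}{\sqrt t}\right)^{\frac\beta\alpha}.
\end{equation}
This gives \eqref{lip}, since $|P_tF(x)-P_tF(y)|\le\Lip(F)\,\E D_t$.

\item[$(iii)$] Let $\mu,\nu$ be invariant probability measures and let $F$ be bounded and Lipschitz. By \eqref{lip} and dominated convergence,
$$\mu(F)-\nu(F)=\iint\big(P_tF(x)-P_tF(y)\big)\,\mu(dx)\,\nu(dy)\longrightarrow0\quad\text{as }t\to\infty.$$
Hence $\mu=\nu$.\qed
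\end{enumerate}

\subsection{Proof of Theorem \ref{T2}}

For probability measures $\nu,\nu'$ on $H$ with finite first moment, the Wasserstein distance $\W(\nu,\nu')$ is the infimum of $\E\|\xi-\xi'\|_H$ over all pairs of random variables with laws $\nu$ and $\nu'$. This metric is complete \cite[Theorem 6.18]{Vi}. By the definition and the concavity of $r\mapsto r^\gamma$,
\begin{equation}\label{test}
|\nu(F)-\nu'(F)|\le|F|_\gamma\,\W(\nu,\nu')^\gamma,\qquad0<\gamma\le1.
\end{equation}
In particular, convergence in $\W$ implies weak convergence.

Let $\nu_s$ be the law of $X_s(0)$. By \eqref{energy} we have $\|X_s(0)\|_H^2\le\kappa s+M_s$. Hence $\nu_s(\|\cdot\|_H^2)\le\kappa s$, and squaring and using It\^o's isometry gives
$$\nu_s(\|\cdot\|_H^4)\le\kappa^2s^2+4\|B\|_{HS}^2\int_0^s\kappa r\,dr\le3\kappa^2s^2.$$
Thus $\nu_s(\|\cdot\|_H^k)\le Cs^{k/2}$ for $1\le k\le4$.

By the Markov property, the solution started from an independent point $y$ with law $\nu_s$ has law $\nu_{t+s}$ at time $t$. So \eqref{mean} yields, for $0\le s\le t$,
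$$\W(\nu_t,\nu_{t+s})\le\frac{C}{t^q}\int_H\|y\|_H\left(1+\frac{\|y\|_H^2}{t}\right)\nu_s(dy)\le Ct^{\frac12-q}.$$
Given $T\ge t$, apply this along $t,2t,\dots,2^nt,T$, where $2^nt\le T<2^{n+1}t$. Since $q\ge1$, we get
\begin{equation}\label{cauchy}
\W(\nu_t,\nu_T)\le C\sum_{k\ge0}(2^kt)^{\frac12-q}\le\frac{C}{\sqrt t},\qquad T\ge t\ge1.
\end{equation}
Hence $\nu_t$ converges in $\W$ to a probability measure $\mu$. By the Feller property, $\mu(P_sF)=\lim_{t\to\infty}\nu_{t+s}(F)=\mu(F)$ for bounded continuous $F$. So $\mu$ is invariant, and it is unique by Theorem \ref{T1}.

As $V$ is reflexive, its closed balls are weakly compact and hence closed in $H$. Thus $\|\cdot\|_V$, extended by $+\infty$, is lower semicontinuous on $H$, and \eqref{energy} gives
$$\mu(\|\cdot\|_V^\alpha)\le\liminf_{t\to\infty}\nu_t(\|\cdot\|_V^\alpha)
\le\liminf_{T\to\infty}\frac1T\int_0^T\nu_t(\|\cdot\|_V^\alpha)\,dt\le\frac\kappa\delta.$$

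It remains to read off the rates. Letting $T\to\infty$ in \eqref{cauchy} gives $\W(\nu_t,\mu)\le C/\sqrt t$ for $t\ge1$. The same bound holds for $t<1$, because then $\W(\nu_t,\mu)\le\sqrt\kappa+\mu(\|\cdot\|_H)$. Adding \eqref{half} with $y=0$, we obtain
$$\W\big(\mathrm{Law}(X_t(x)),\mu\big)\le\frac{C(1+\|x\|_H)}{\sqrt t}\left(1+\frac{\|x\|_H}{\sqrt t}\right)^{\frac\beta\alpha},\qquad x\in H,\ t>0.$$
By \eqref{test} and the inequality $(a+b)^\theta\le a^\theta+b^\theta$ for $0<\theta\le1$, this implies \eqref{rate1}, and \eqref{rate2} for $\gamma\le1$. If $\gamma>1$, then $F$ is constant and there is nothing to prove.\qed

\section{Applications}

Let $\Lambda\subseteq\mathbb{R}^d$ be a bounded domain with smooth boundary. We impose zero Dirichlet boundary conditions. The first example is the singular stochastic $p$-Laplace equation
\begin{equation}\label{plap}
dX_t=\operatorname{div}\big(|\nabla X_t|^{p-2}\nabla X_t\big)\,dt+B\,dW_t,
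\end{equation}
with $V=W_0^{1,p}(\Lambda)$ and $H=L^2(\Lambda)$. The second is the stochastic fast diffusion equation
\begin{equation}\label{fde}
dX_t=\Delta\big(|X_t|^{r-1}X_t\big)\,dt+B\,dW_t,
\end{equation}
with $V=L^{r+1}(\Lambda)$ and $H=W^{-1,2}(\Lambda)$. In both cases $B:U\to H$ is an arbitrary Hilbert--Schmidt operator.

\begin{prp}
The conclusions of Theorems \ref{T1} and \ref{T2} hold
\begin{enumerate}
\item[(i)] for \eqref{plap}, with $\alpha=p$ and $\beta=2-p$, if $1<p<2$ and $p\ge\frac{2d}{d+2}$;
\item[(ii)] for \eqref{fde}, with $\alpha=1+r$ and $\beta=1-r$, if $0<r<1$ and $r\ge\frac{d-2}{d+2}$.
\end{enumerate}
\end{prp}

\begin{proof}
We recall the verification from \cite{LT}, to show that it needs no compactness. By Sobolev's theorem, the embedding $V\subseteq H$ is continuous and dense. Let $Gv=\nabla v$ in case (i) and $Gv=v$ in case (ii). Then $\|v\|_V=\|Gv\|_{L^\alpha}$ and
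$$\dual{A(u)}{v}=-\int_\Lambda|Gu|^{\alpha-2}Gu\cdot Gv\,d\xi.$$
Hence $(A3)$ is immediate, $(A1)$ follows by dominated convergence, and $(A4)$ follows from H\"older's inequality.

For $z\ne0$, the derivative of $z\mapsto|z|^{\alpha-2}z$ is symmetric with eigenvalues at least $(\alpha-1)|z|^{\alpha-2}$. Integration along a segment gives
$$\big(|a|^{\alpha-2}a-|b|^{\alpha-2}b\big)\cdot(a-b)\ge(\alpha-1)\frac{|a-b|^2}{(|a|+|b|)^{2-\alpha}}.$$
Together with H\"older's inequality, this yields
\begin{align*}
-\dual{A(u)-A(v)}{u-v}
&\ge(\alpha-1)\int_\Lambda\frac{|Gu-Gv|^2}{(|Gu|+|Gv|)^{2-\alpha}}\,d\xi\\
&\ge(\alpha-1)\frac{\|u-v\|_V^2}{(\|u\|_V+\|v\|_V)^{2-\alpha}}.
\end{align*}
Since $\|\cdot\|_H\le C\|\cdot\|_V$, condition $(A2)$ holds with $\beta=2-\alpha\in(0,1)$.
\end{proof}

\begin{rem}
For $d\ge3$ the proposition includes $p=\frac{2d}{d+2}$ and $r=\frac{d-2}{d+2}$. At these exponents the embedding $V\subseteq H$ is not compact, so the existence theorem of \cite{LT} does not apply. If $\Lambda$ is convex and $B$ is Hilbert--Schmidt into $W_0^{1,2}(\Lambda)$, then existence and uniqueness of the invariant measure for \eqref{plap} are known in the larger range $1<p<2$, $p\ge2-\frac4d$; see \cite{SST}.
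\end{rem}

\end{document}
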